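# The Kuniba–Okado–Yamada theorem from the q-binomial formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kuniba–Okado–Yamada theorem says that the intertwiner between two Soibelman modules over a quantized coordinate ring is the transition matrix between two PBW bases. We give a short proof, valid for every Weyl group element. The matrix coefficient between the dual vacuum and a Fock basis vector is a twisted PBW monomial times Lusztig's operator $T_w$. In rank one this follows from the $q$-binomial formula, and the general case is a product of rank-one cases. We also deduce Saito's stronger theorem, which identifies the Soibelman module of the longest element with the $q$-boson module $U_q^+$.

## 1. Statement and earlier work

### 1.1. Setting

We use the conventions of Saito [Sa]. Let $\mathfrak g$ be a complex semisimple Lie algebra with Cartan matrix $a_{ij}=\langle h_i,\alpha_j\rangle$, fundamental weights $\varpi_i$ and Weyl group $W$. Let $U=U_q(\mathfrak g)$ be the quantized enveloping algebra over $\mathbb Q(q)$, with

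$$\Delta e_i=e_i\otimes1+k_i\otimes e_i,\qquad \Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i,\qquad \Delta k_i=k_i\otimes k_i .$$

Put $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $[m]=(q^m-q^{-m})/(q-q^{-1})$. We write $[m]_i$ when $q$ is replaced by $q_i$. The subalgebras $U^+$ and $U^-$ are generated by the $e_j$ and the $f_j$ respectively, and $U_i$ is generated by $e_i,f_i,k_i^{\pm1}$.

The quantized coordinate ring $A\subset U^*$ is spanned by the matrix coefficients $c_{v,u}(X)=v(Xu)$ of finite-dimensional $U$-modules of type 1. Its product and coproduct are dual to the coproduct and product of $U$. Let $A_i$ be the corresponding ring for $U_i$.

**Fock modules.** For $\mathfrak{sl}_2$, the ring $A$ is generated by the matrix entries $t_{ab}$ of the representation

$$e\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad f\mapsto\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad k\mapsto\begin{pmatrix}q&0\\0&q^{-1}\end{pmatrix}.$$

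Among their relations are $t_{11}t_{12}=qt_{12}t_{11}$ and $t_{11}t_{21}=qt_{21}t_{11}$. The Fock module [VS] has basis $|m\rangle$, $m\ge0$, with

$$
\begin{aligned}
t_{11}|m\rangle&=[m]\,|m-1\rangle, & t_{12}|m\rangle&=q^m|m\rangle,\\
t_{21}|m\rangle&=-q^{m+1}|m\rangle, & t_{22}|m\rangle&=(1-q^2)q^m|m+1\rangle .
\end{aligned}\tag{1}
$$

Our $|m\rangle$ is the normalized vector written $|m\rangle\rangle$ in [Sa, §4.3]. Replacing $q$ by $q_i$ gives an $A_i$-module $\mathcal F_i$.

Let $\mathbf i=(i_1,\dots,i_l)$ be a reduced word for $w\in W$. The Soibelman module is $\mathcal F_{\mathbf i}=\mathcal F_{i_1}\otimes\dots\otimes\mathcal F_{i_l}$, with basis $|\mathbf m\rangle_{\mathbf i}=|m_1\rangle\otimes\dots\otimes|m_l\rangle$. An element $\varphi\in A$ acts through its iterated coproduct, that is, as the element

$$X_1\otimes\dots\otimes X_l\longmapsto\varphi(X_1\cdots X_l)\qquad(X_r\in U_{i_r})\tag{2}$$

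of $A_{i_1}\otimes\dots\otimes A_{i_l}$. The dual vacuum $\langle\mathbf 0|$ is the linear form that takes the coefficient of $|\mathbf 0\rangle_{\mathbf i}$.

**PBW bases.** Let $T_i'$ and $T_i''$ be Lusztig's automorphisms $T'_{i,1}$ and $T''_{i,1}$ of $U$ [L, 37.1.3]. Both send $k_j$ to $k_jk_i^{-a_{ij}}$. For $j\ne i$ and $n=-a_{ij}$,

$$
\begin{aligned}
T_i'(e_i)&=-k_if_i, & T_i'(e_j)&=\sum_{r=0}^n(-q_i)^re_i^{(r)}e_je_i^{(n-r)},\\
T_i''(e_i)&=-f_ik_i, & T_i''(e_j)&=(-q_i)^{-n}\,T_i'(e_j).
\end{aligned}\tag{3}
$$

Both commute with the ring anti-involution $\Omega$ given by $e_j\leftrightarrow f_j$, $k_j\mapsto k_j^{-1}$, $q\mapsto q^{-1}$. This determines them on the $f_j$.

The PBW monomials are

$$E_{\mathbf i}(\mathbf m)=e_{i_1}^{m_1}\;T'_{i_1}(e_{i_2}^{m_2})\;\cdots\;T'_{i_1}\cdots T'_{i_{l-1}}(e_{i_l}^{m_l}).$$

They form a basis of a subspace of $U^+$ that depends only on $w$. For the longest element $w_0$ this subspace is $U^+$ [L, 40.2.1–2]. So for another reduced word $\mathbf j$ of $w$ we can write

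$$E_{\mathbf i}(\mathbf m)=\sum_{\mathbf n}\Gamma_{\mathbf m}^{\mathbf n}E_{\mathbf j}(\mathbf n).$$

### 1.2. The theorems

**Theorem 1.** *Let $\mathbf i,\mathbf j$ be reduced words for the same $w\in W$. There is exactly one $A$-module map $\Psi:\mathcal F_{\mathbf i}\to\mathcal F_{\mathbf j}$ with $\Psi|\mathbf 0\rangle_{\mathbf i}=|\mathbf 0\rangle_{\mathbf j}$. It is an isomorphism, and*

$$\Psi|\mathbf m\rangle_{\mathbf i}=\sum_{\mathbf n}\Gamma^{\mathbf n}_{\mathbf m}\,|\mathbf n\rangle_{\mathbf j}.$$

For $w=w_0$ this is the Kuniba–Okado–Yamada theorem ([KOY, Theorem 5], [Sa, Theorem 4.3.1]).

To state Saito's stronger result, call a nonzero $v\in V^*$ a *coordinate of weight $\nu$* if it kills all weight spaces of $V$ except $V_\nu$. Define two elements of $A$:

- $\sigma_i=c_{v,u}$, where $u\in V(\varpi_i)$ is a lowest weight vector and $v$ is a coordinate of weight $\varpi_i$;
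- $\tau_i=c_{v,u}$, where $u\in V(-w_0\varpi_i)$ is a highest weight vector and $v$ is a coordinate of weight $-\varpi_i$.

Their normalization will not matter. For $Y\in U$, define $\varphi Y\in A$ by $(\varphi Y)(X)=\varphi(YX)$. Let $f_i'$ be the linear operator on $U^+$ with

$$f_i'(e_j)=\delta_{ij},\qquad f_i'(XY)=f_i'(X)Y+q^{-(\alpha_i,\operatorname{wt}X)}Xf_i'(Y).$$

**Theorem 2.** *Let $\mathbf i$ be a reduced word for $w_0$. Let $F_{\mathbf i}:U^+\to\mathcal F_{\mathbf i}$ be the linear isomorphism $E_{\mathbf i}(\mathbf m)\mapsto|\mathbf m\rangle_{\mathbf i}$. Then $\sigma_i$ and $\tau_i$ act invertibly on $\mathcal F_{\mathbf i}$, and the operators*

$$b_i^+=\frac{(\sigma_ie_i)\sigma_i^{-1}}{1-q_i^2},\qquad b_i^-=-q_i^2(\tau_if_i)\tau_i^{-1}$$

*satisfy*

$$b_i^+F_{\mathbf i}(X)=F_{\mathbf i}(e_iX),\qquad b_i^-F_{\mathbf i}(X)=F_{\mathbf i}(f_i'X)\qquad(X\in U^+).$$

Thus $F_{\mathbf i}$ is an isomorphism of $q$-boson modules, which is [Sa, Theorem 4.2.5]. Substituting $b_j^+$ for each $e_j$ in $E_{\mathbf i}(\mathbf m)$ gives an operator that sends $|\mathbf 0\rangle_{\mathbf i}$ to $|\mathbf m\rangle_{\mathbf i}$, which is [Sa, Theorem 4.3.2]. The assertion about $b_i^+$ is [KOY, Conjecture 1] and [Sa, Corollary 4.3.3].

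### 1.3. Known proofs

Soibelman [So1] proved that $\mathcal F_{\mathbf i}$ is irreducible and that its isomorphism class depends only on $w$. Sergeev [Se] found the link with PBW bases in type $A_2$. I know of four proofs for general $\mathfrak g$.

- Kuniba, Okado and Yamada [KOY] reduce to rank two and compute case by case.
- Saito [Sa] uses RTT relations, an Ore localization of $A$, Soibelman's theorem, the representation theory of the $q$-boson algebra, and the orthogonality of PBW bases for the Drinfeld pairing.
- Tanisaki [T] realizes $\mathcal F_{\mathbf i}$ as an induced module, using localizations of $A$ and the Drinfeld pairing. He treats every $w$, and independently proves the conjecture on $b_i^+$.
- Oya [O] reproves the theorems of Soibelman and of Kuniba–Okado–Yamada by what his abstract describes as a direct calculation using global bases.

The last two papers also cover Kac–Moody algebras. Here we stay in Saito's setting.

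### 1.4. What is new

The theorems are known. The contribution is their proof through the single identity

$$\bigl(\varphi\mapsto\langle\mathbf 0|\varphi|\mathbf m\rangle_{\mathbf i}\bigr)=\theta\bigl(E_{\mathbf i}(\mathbf m)\bigr)\,T_w\qquad\text{in }A^*.\tag{$\star$}$$

Here $\theta$ is a fixed automorphism of $U$ and $T_w$ is Lusztig's braid operator, both defined below. The identity embeds all the modules $\mathcal F_{\mathbf i}$ for a given $w$ onto one submodule of $A^*$, and turns their Fock bases into PBW bases. So it constructs the intertwiner and computes it in one step.

The proof does not use Soibelman's theorem, $R$-matrices, localization of $A$, the Drinfeld pairing, PBW orthogonality, global bases, or the coproduct formula for braid operators.

Two earlier ideas are close to $(\star)$. Its case $\mathbf m=\mathbf 0$ is Soibelman's description of the quantum Weyl group by vacuum expectation values [So1, So2]. A factorization along a reduced word is used in [Sa, §§6.2–6.3] to compute the vector $\varphi|\mathbf 0\rangle$. That calculation makes the Fock basis *dual* to a PBW basis of $U^-$, so a pairing and an orthogonality theorem are then needed. Computing the covector $\langle\mathbf 0|\varphi$ gives the PBW basis of $U^+$ itself.

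## 2. Standard facts

Besides the PBW theorem, which is needed to state Theorem 1, we use two textbook facts.

**(a) The dual of $A$.** Finite-dimensional $U$-modules of type 1 are semisimple, and no nonzero element of $U$ kills all of them [J, Chapter 5]. Consequently $A=\bigoplus_\lambda V(\lambda)^*\otimes V(\lambda)$, and

$$U\subset A^*=\prod_\lambda\operatorname{End}V(\lambda).$$

An element $\xi\in A^*$ acts on any such module by $v(\xi u)=\xi(c_{v,u})$. The product in $A^*$ is $(\xi\eta)(\varphi)=(\xi\otimes\eta)(\Delta\varphi)$.

**(b) Braid operators.** Let $T_i\in A^*$ be Lusztig's invertible operator $T''_{i,1}$ on modules. It is determined by the following formula [L, 5.2.2]. If $e_iz=0$ and $k_iz=q_i^{a+b}z$ with $a,b\geq0$, then

$$T_i\,f_i^{(b)}z=(-1)^aq_i^{a(b+1)}f_i^{(a)}z.\tag{4}$$

We have $T_iXT_i^{-1}=T_i''(X)$ for $X\in U$ [L, 37.1.2]. The $T_i$ satisfy the braid relations [L, §39.4], so $T_w=T_{i_1}\cdots T_{i_l}$ depends only on $w$.

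One further textbook fact about $U^+$ is used only for the operators $b_i^-$. It is stated at the end of §4.

## 3. The intertwiner

### 3.1. Rank one

**Lemma 3.** *For $\mathfrak g=\mathfrak{sl}_2$, the functional $\xi_m(\varphi)=\langle0|\varphi|m\rangle$ equals $Tf^m$ in $A^*$.*

*Proof.* We compare the two sides on every simple module, realized inside $A$. The algebra $A^*$ acts on $A$ by $\xi\cdot c_{v,u}=c_{v,\xi u}$, that is, $\xi\cdot\varphi=(1\otimes\xi)\Delta\varphi$. The subalgebra $U$ acts on products through its coproduct.

Put $x=t_{11}$ and $y=t_{12}$. Then $xy=qyx$, $k\cdot x=qx$, $e\cdot x=0$, $f\cdot x=y$ and $f\cdot y=0$. Hence

$$f\cdot y^bx^a=y^b\sum_{j=0}^{a-1}x^jy\,(q^{-1}x)^{a-1-j}=[a]\,y^{b+1}x^{a-1}.$$

So the monomials $y^bx^a$ with $a+b=n$ span the simple module with highest weight vector $x^n$, and $f^{(b)}\cdot x^n={n\brack b}y^bx^a$. Formula (4) becomes

$$T\cdot y^bx^a=(-1)^aq^{a(b+1)}y^ax^b=(-q)^ax^by^a.$$

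Therefore

$$Tf^m\cdot y^bx^a=\frac{[a]!}{[a-m]!}\,(-q)^{a-m}\,x^{b+m}y^{a-m},\tag{5}$$

where the right side means $0$ if $m>a$.

On the other hand,

$$\xi_m\cdot y^bx^a=(1\otimes\xi_m)\Bigl((x\otimes t_{12}+y\otimes t_{22})^b\,(x\otimes t_{11}+y\otimes t_{21})^a\Bigr).$$

Since $\langle0|t_{22}=0$ and $\langle0|t_{12}=\langle0|$, the first power contributes just $x^b$. In the second, the summands $P=x\otimes t_{11}$ and $Q=y\otimes t_{21}$ satisfy $PQ=q^2QP$. The $q$-binomial formula gives

$$(P+Q)^a=\sum_{r=0}^aq^{-r(a-r)}{a\brack r}P^rQ^{a-r}=\sum_{r=0}^a{a\brack r}\,x^ry^{a-r}\otimes t_{21}^{a-r}t_{11}^r .$$

By (1), $\langle0|t_{21}^{a-r}t_{11}^r|m\rangle=\delta_{r,m}(-q)^{a-m}[m]!$. So $\xi_m\cdot y^bx^a$ also equals the right side of (5). ∎

### 3.2. Matching the two braid actions

Let $\theta$ be the automorphism of $U$ given by

$$\theta(e_j)=-k_j^{-1}e_j,\qquad\theta(f_j)=-f_jk_j,\qquad\theta(k_j)=k_j .$$

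It is the antipode composed with the anti-automorphism that fixes $e_j,f_j$ and inverts $k_j$. We claim that in $A^*$

$$T_if_i=\theta(e_i)\,T_i,\qquad T_i\,\theta(X)=\theta(T_i'X)\,T_i\quad(X\in U).\tag{6}$$

By fact (b), the first identity says $T_i''(f_i)=-k_i^{-1}e_i$. This follows from (3) on applying $\Omega$.

The second says $T_i''\theta=\theta T_i'$. All three maps commute with $\Omega$, and the two sides agree on the $k_j$, so it suffices to check the $e_j$. Both sides send $e_i$ to $k_if_ik_i$. Now let $j\neq i$ and $n=-a_{ij}$. On any monomial in $n$ letters $e_i$ and one letter $e_j$, the map $\theta$ is left multiplication by $(-1)^{n+1}q_i^{\,n(n-1)-n^2}k_i^{-n}k_j^{-1}$. So (3) gives

$$\theta T_i'(e_j)=-k_i^{-n}k_j^{-1}(-q_i)^{-n}T_i'(e_j)=T_i''\theta(e_j).$$

This proves (6).

### 3.3. Proof of Theorem 1: existence and the formula

Define

$$J_{\mathbf i}:\mathcal F_{\mathbf i}\to A^*,\qquad J_{\mathbf i}(z)(\varphi)=\langle\mathbf 0|\varphi z .$$

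This map is $A$-linear when $\psi\in A$ acts on $A^*$ by sending $\xi$ to the functional $\varphi\mapsto\xi(\varphi\psi)$.

The action on $\mathcal F_{\mathbf i}$ and the product of $A^*$ are both defined by the coproduct of $A$. So $J_{\mathbf i}|\mathbf m\rangle_{\mathbf i}$ is the ordered product of the functionals $\varphi\mapsto\langle0|\varphi|m_r\rangle$ of the factors $\mathcal F_{i_r}$. Apply Lemma 3 to each $U_{i_r}$, and then use the two identities (6) in turn:

$$
\begin{aligned}
J_{\mathbf i}|\mathbf m\rangle_{\mathbf i}
&=T_{i_1}f_{i_1}^{m_1}\cdots T_{i_l}f_{i_l}^{m_l}\\
&=\theta(e_{i_1}^{m_1})T_{i_1}\cdots\theta(e_{i_l}^{m_l})T_{i_l}\\
&=\theta\bigl(E_{\mathbf i}(\mathbf m)\bigr)\,T_w .
\end{aligned}
$$

This is $(\star)$.

The map $X\mapsto\theta(X)T_w$ from $U$ to $A^*$ is injective and depends only on $w$. By the PBW theorem, $J_{\mathbf i}$ and $J_{\mathbf j}$ are therefore injective and have the same image. So $\Psi=J_{\mathbf j}^{-1}J_{\mathbf i}$ is an isomorphism of $A$-modules. By $(\star)$ its matrix is $(\Gamma_{\mathbf m}^{\mathbf n})$. In particular it sends $|\mathbf 0\rangle_{\mathbf i}$ to $|\mathbf 0\rangle_{\mathbf j}$. ∎

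In [KOY] and [Sa], uniqueness of the normalized intertwiner is quoted in order to define $\Psi$. So the Kuniba–Okado–Yamada theorem, as stated there, is now proved. We prove uniqueness as well in the next section.

## 4. Uniqueness and the q-boson operators

Both rest on the diagonal action of extremal matrix coefficients. This is due to Soibelman [So1]; see also [RY, §4.2]. We include a proof.

**Lemma 4.** *Let $\mathbf i$ be a reduced word for $w$. Let $u$ be a highest or a lowest weight vector, of weight $\mu$, in a simple module $V$. Put $t=t_{21}$ in the first case and $t=t_{12}$ in the second. Let $v$ be a coordinate of weight $w\mu$, and put*

$$\mu_r=s_{i_{r+1}}\cdots s_{i_l}\mu,\qquad n_r=|\langle h_{i_r},\mu_r\rangle| .$$

*There is a scalar $c\ne0$ such that, for all $X_r\in U_{i_r}$,*

$$c_{v,u}(X_1\cdots X_l)=c\prod_{r=1}^l(t^{n_r})(X_r).\tag{7}$$

*Hence, by (1) and (2), $c_{v,u}$ acts on $|\mathbf m\rangle_{\mathbf i}$ by the scalar $c'\prod_rq_{i_r}^{m_rn_r}$, with $c'\ne0$ independent of $\mathbf m$.*

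*Proof.* Suppose that $u$ is a highest weight vector. Each $V_{\mu_r}$ is one-dimensional. Choose a basis vector $u_r$ of it, with $u_l=u$. Let $v_r$ be the coordinate of weight $\mu_r$ with $v_r(u_r)=1$. Then $v$ is a nonzero multiple of $v_0$.

Fix $r\ge1$ and write $i=i_r$. Since the word is reduced, $s_{i_l}\cdots s_{i_{r+1}}\alpha_i$ is a positive root. The weights of $V$ are $W$-invariant and $\mu$ is highest, so

$$\mu_r+p\alpha_i\ \text{ is not a weight of }V\text{ for }p>0.\tag{8}$$

Thus $u_r$ and $u_{r-1}$ are highest and lowest weight vectors of a simple $U_i$-module of dimension $n_r+1$. In particular $U^+u_{r-1}$ contains $U^+u_r$. It is also $U_i$-stable, because $f_iu_{r-1}=0$. By descending induction on $r$,

$$z_r:=X_{r+1}\cdots X_l\,u\in U^+u_r .$$

So all weights occurring in $z_r-v_r(z_r)u_r$ are strictly above $\mu_r$. By (8), none of them is congruent to $\mu_{r-1}$ modulo $\mathbb Z\alpha_i$. Therefore

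$$v_{r-1}(z_{r-1})=v_{r-1}(X_rz_r)=v_{r-1}(X_ru_r)\,v_r(z_r).$$

The function $X\mapsto v_{r-1}(Xu_r)$ on $U_i$ is a nonzero multiple of $t_{21}^{n_r}$. Indeed, in the model of Lemma 3 the coefficient of $y^n$ in $\Delta(x^n)$ is $t_{21}^n$. Iterating over $r$ gives (7).

For a lowest weight vector, exchange $e$ with $f$ and $U^+$ with $U^-$, and reverse the order on weights. The coefficient of $x^n$ in $\Delta(y^n)$ is $t_{12}^n$. ∎

### Proof of uniqueness in Theorem 1

It suffices to show that every $A$-endomorphism $G$ of $\mathcal F_{\mathbf i}$ is a scalar. Apply Lemma 4 with $\mu=\sum_i\varpi_i$. All $n_r$ are then positive, so the line through $|\mathbf 0\rangle_{\mathbf i}$ is a full eigenspace of the diagonal operator $c_{v,u}$.

Since $G$ preserves all eigenspaces of this operator, $\langle\mathbf 0|G=\kappa\langle\mathbf 0|$ for some scalar $\kappa$. Hence $J_{\mathbf i}G=\kappa J_{\mathbf i}$. As $J_{\mathbf i}$ is injective, $G=\kappa$. ∎

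### Proof of Theorem 2

Lemma 4 shows that $\sigma_i$ and $\tau_i$ act invertibly. By Theorem 1, $F_{\mathbf j}F_{\mathbf i}^{-1}=\Psi$ is $A$-linear, so it intertwines the operators $b_i^\pm$. For a given $i$, we may therefore work with any reduced word of $w_0$. Choose one with $i_1=i$.

For both $\sigma_i$ and $\tau_i$ we then have $n_1=|\langle h_i,\pm\varpi_i\rangle|=1$. Apply (7) as it stands, and also with $X_1$ replaced by $e_iX_1$ or by $f_iX_1$. Since $t_{12}(eX)=t_{22}(X)$ and $t_{21}(fX)=t_{11}(X)$, we obtain the operator identities

$$\sigma_i=t_{12}\otimes D,\qquad \sigma_ie_i=t_{22}\otimes D,\qquad \tau_i=t_{21}\otimes D',\qquad \tau_if_i=t_{11}\otimes D'.$$

Here $D$ and $D'$ are invertible operators on $\mathcal F_{i_2}\otimes\dots\otimes\mathcal F_{i_l}$. They cancel in $b_i^\pm$, and (1) gives

$$
\begin{aligned}
b_i^+|m_1,m_2,\dots\rangle&=|m_1+1,m_2,\dots\rangle,\\
b_i^-|m_1,m_2,\dots\rangle&=q_i^{1-m_1}[m_1]_i\,|m_1-1,m_2,\dots\rangle .
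\end{aligned}\tag{9}
$$

Write $E_{\mathbf i}(\mathbf m)=e_i^{m_1}Y$, where $Y\in U^+\cap T_i'(U^+)$ does not depend on $m_1$. Left multiplication by $e_i$ raises $m_1$ by one. This proves the assertion for $b_i^+$.

For $b_i^-$ we use the standard fact that $f_i'$ vanishes on $U^+\cap T_i'(U^+)$ [L, 38.1.6]. To match the notation there, note that $T_i'(U^+)=T_i''(U^+)$ by (3), and that $f_i'$ is a nonzero multiple of Lusztig's $r_i$ on each weight space. Therefore

$$f_i'(e_i^{m_1}Y)=\bigl(1+q_i^{-2}+\dots+q_i^{-2(m_1-1)}\bigr)e_i^{m_1-1}Y=q_i^{1-m_1}[m_1]_i\,e_i^{m_1-1}Y,$$

in agreement with (9). ∎

## 5. Two remarks

**Irreducibility.** Soibelman's irreducibility theorem for $w_0$ follows. Let $M\ne0$ be a submodule of $\mathcal F_{\mathbf i}$. Since $J_{\mathbf i}$ is injective, $\langle\mathbf 0|$ does not vanish on $M$. The diagonal operator in the uniqueness proof then shows that $|\mathbf 0\rangle_{\mathbf i}\in M$. Each $\sigma_i$ is diagonal and invertible, so $M$ is stable under $\sigma_i^{-1}$, and hence under $b_i^+$. By Theorem 2, $M=\mathcal F_{\mathbf i}$.

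**The role of the braid relations.** We used the braid relations only to construct $\Psi$. If a normalized intertwiner $\Psi$ is taken as given, as in [KOY] and [Sa], they are not needed. The diagonal operator in the uniqueness proof shows that $\langle\mathbf 0|\Psi=\langle\mathbf 0|$, so $J_{\mathbf i}=J_{\mathbf j}\Psi$. The calculation of §3.3 turns this into

$$\theta\bigl(E_{\mathbf i}(\mathbf m)\bigr)\,T_{i_1}\cdots T_{i_l}=\sum_{\mathbf n}\Psi_{\mathbf m}^{\mathbf n}\,\theta\bigl(E_{\mathbf j}(\mathbf n)\bigr)\,T_{j_1}\cdots T_{j_l},$$

where $\Psi_{\mathbf m}^{\mathbf n}$ are the matrix entries of $\Psi$. The case $\mathbf m=\mathbf 0$ says that the two products of braid operators are equal. Cancelling them gives $\Psi_{\mathbf m}^{\mathbf n}=\Gamma_{\mathbf m}^{\mathbf n}$.
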